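\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\ho}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ho}{H}

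\title{Stability conditions on non-algebraic complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Bridgeland stability conditions on every complex torus no two of whose simple factors are complex conjugate up to isogeny, and on every extension of two semisimple tori. There is no restriction on the dimension or on the extension classes. The same method gives stability conditions on the twisted derived category of a projective manifold for an arbitrary, not necessarily rational, $B$-field.
\end{abstract}

\maketitle

\section{Introduction}

T.~Bridgeland's stability conditions \cite{Bri} make sense on the derived category $\Der^b(X)$ of any compact complex manifold, and the first question about them is whether they exist. D.~Huybrechts, E.~Macr\`i and P.~Stellari studied them on generic K3 surfaces and two-dimensional tori \cite{HMS}. S.~Meinhardt \cite{Mei} found examples in every dimension on generic tori, that is, tori without Hodge classes of intermediate degree, and pointed out how difficult the projective case seemed. That case is now settled. After work on abelian threefolds \cite{MP,BMS} and on products with curves \cite{Liu}, C.~Li proved existence on all projective manifolds \cite{Li}. Y.~Cheng obtained the full support property \cite{Cheng}, and Z.~Li allowed a twist by a torsion Brauer class \cite{ZLi}.

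Li's construction needs a projective embedding, and Meinhardt's needs the absence of subvarieties. A complex torus may have subvarieties of every dimension and no ample line bundle. This paper deals with such tori.

Every complex torus has a filtration by subtori with simple quotients. These \emph{simple factors} are unique up to isogeny and order. A torus is \emph{semisimple} if it is isogenous to their product. We write $\overline{A}$ for the torus $A$ with the opposite complex structure.

All our stability conditions satisfy the support property with respect to a homomorphism $v$ from the Grothendieck group to a lattice of finite rank, as in \cite{Li}. In particular they are locally finite. We call one \emph{numerical} if $v$ factors through the Chern character in $\Ho^*(X,\QQ)$, and \emph{geometric} if all skyscraper sheaves $k(x)$ are stable of the same phase.

\begin{theorem}\label{main}
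Let $X$ be a complex torus with simple factors $A_1,\dots,A_r$. Assume that
\begin{enumerate}
\item[(a)] $A_j$ is not isogenous to $\overline{A_l}$ for any $j\ne l$, or
\item[(b)] $X$ has a subtorus $A$ such that $A$ and $X/A$ are semisimple.
\end{enumerate}
Then $\Der^b(X)$ carries a geometric stability condition.

Let $T$ be the product of the non-algebraic simple factors. If $T$ has no nonzero Hodge classes of degree $2$ or $4$, the stability condition can be chosen numerical. If $T=0$, one can take $v=\ch$.
\end{theorem}

Condition (a) concerns only the factors. For instance, it holds for every iterated extension of copies of an elliptic curve $\CC/(\ZZ+\tau\ZZ)$, once $\tau$ avoids a countable union of real curves. Condition (b) holds for every extension of two abelian varieties.

Case (b) comes from a result on twisted sheaves. For $\beta\in\Ho^2(Y,\ho_Y)$ let $\Der(Y,\beta)$ be the derived category of analytic sheaves twisted by $\exp(2\pi i\beta)$, with bounded coherent cohomology. We call $\beta$ \emph{rational} if it is the $(0,2)$-part of a rational class, that is, if $\exp(2\pi i\beta)$ is torsion.

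\begin{theorem}\label{twisted}
Let $Y$ be a projective manifold and $\beta\in\Ho^2(Y,\ho_Y)$ any class. There is a rational class $\beta_0$ and a full embedding $\Der(Y,\beta)\subseteq\Der(Y,\beta_0)$ such that every stability condition on $\Der(Y,\beta_0)$ induces one on $\Der(Y,\beta)$ with the same central charge. In particular $\Der(Y,\beta)$ carries a geometric stability condition.
\end{theorem}

The proofs use no Bogomolov--Gieseker inequality for higher Chern characters. We find tori $X_i$ which converge to a semisimple torus $X_0$ and which all have the same derived category as $X$. In case (a) they are even isomorphic to $X$. This is a unipotent version of M.~Verbitsky's ergodic complex structures \cite{Ver}. In case (b) the equivalences come from a weight argument. An object on $X$ is declared semistable if its images on the $X_i$ have a semistable limit on $X_0$. An analytic form of S.~Langton's argument \cite{Lan} gives a filtration for each $i$, and we show that it does not depend on $i$.

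The closest earlier result is the deformation theorem of Li, Macr\`i, Perry, Stellari and Zhao for very general fibres of smooth proper algebraic families (see \cite[Section 5]{BoMS}). Here the fibre is prescribed and non-algebraic.

Some questions remain open. We do not treat all tori which violate both (a) and (b). For general $T$ our central charge need not be numerical. We say nothing about arbitrary compact K\"ahler manifolds.

\section{Twisted sheaves}

In this section we show that an irrational twist can be removed at the cost of restricting supports. Let $Y$ be a compact K\"ahler manifold. We identify $\Ho^2(Y,\ho_Y)$ with $\Ho^{0,2}(Y)\subseteq \Ho^2(Y,\CC)$. Hodge structures are rational and are not assumed to be polarizable. Subvarieties are closed and irreducible, and resolutions are K\"ahler.

\begin{lemma}\label{det}
Let $R$ be a resolution of a subvariety contained in the support of a $\beta$-twisted coherent sheaf. Then $\beta|_R$ is rational.
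\end{lemma}
\begin{proof}
The pull-back of the sheaf has rank $r>0$, and its determinant is an $r\beta$-twisted line bundle.
\end{proof}

The next lemma is \cite[8.2.7]{Del}. Its proof uses only mixed Hodge theory, which is available for analytic subsets of compact K\"ahler manifolds \cite{Fuj}.

\begin{lemma}\label{deligne}
A class in $\Ho^2(Y,\CC)$ vanishes on a closed analytic subset $W$ if and only if it vanishes on resolutions of the irreducible components of $W$.
\end{lemma}

We say that a subvariety \emph{generates} a torus if it lies in no translate of a proper subtorus. By its \emph{stabilizer} we mean the largest subtorus preserving it.

\begin{lemma}\label{ueno}
Let $W$ generate the torus $Y$ and have stabilizer $Y_W$. Then $Y/Y_W$ is an abelian variety, and $W$ has a resolution $R$ such that $\Ho^1(Y)$ is a direct summand of the Hodge structure $\Ho^1(R)$. If $Y$ is semisimple, so is $\Ho^2(R)$.
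\end{lemma}
\begin{proof}
The first assertion is Ueno's theorem \cite[Theorem 10.9]{Ueno}. Let $R'$ be a projective resolution of $W/Y_W$ and put $R=R'\times_{Y/Y_W}Y$. Since $\Ho^1(R')$ is polarizable, $\Ho^1(R')=\Ho^1(Y/Y_W)\oplus C$. The bundle $R\to R'$ is topologically trivial, so $\Ho^1(R)=\Ho^1(Y)\oplus C$. If $Y$ is semisimple, a finite cover of $R$ is the product of $Y_W$ with a projective manifold. Tensor products of semisimple Hodge structures are semisimple.
\end{proof}

Fix $\beta_0,\beta\in\Ho^{0,2}(Y)$. Call a closed analytic subset $W$ \emph{$\beta$-trivial} if $\beta$ vanishes in $\Ho^2(W,\CC)$. By Lemma \ref{deligne}, finite unions of such sets are $\beta$-trivial. So the objects with $\beta$-trivial support form a triangulated subcategory $\cC\subseteq\Der(Y,\beta_0)$.

\begin{prop}\label{untwist}
For every $t\in\CC$ there is an equivalence $\Theta_t$ from $\cC$ onto the category of objects of $\Der(Y,\beta_0+t\beta)$ with $\beta$-trivial support. Each $\beta$-trivial $W$ has a neighbourhood $\Omega$ carrying $t\beta$-twisted line bundles $\cL_t$, holomorphic in $t$, such that $\Theta_t=-\otimes\cL_t$ on objects supported in $W$.
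\end{prop}
\begin{proof}
Represent $\beta$ by a complex singular cocycle $b$. The singular chains which lie in some $\beta$-trivial set form a complex whose homology is the direct limit of the $\Ho_*(W,\CC)$. The cocycle $b$ vanishes on its $2$-cycles. Hence $b=\delta c$ for a single cochain $c$ on this complex.

On each $\beta$-trivial $W$, the cochain $\exp(2\pi itc)$ defines a rank one local system twisted by the flat gerbe $\exp(2\pi itb)$. These local systems are compatible with inclusions, and tensoring with them defines $\Theta_t$. They extend to any neighbourhood $\Omega$ of which $W$ is a deformation retract.
\end{proof}

Let $V(\beta)$ be the smallest Hodge substructure of $\Ho^2(Y,\QQ)$ whose complexification contains $\beta$. Call $\beta$ \emph{reduced} if $\dim V(\beta)$ cannot be lowered by adding a rational class to $\beta$. Every class is the sum of a rational class and a reduced one.

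\begin{prop}\label{equiv}
Let $Y$ be a projective manifold or a semisimple torus. Let $\beta_0$ be rational and $\beta$ reduced. Then $\Theta_t:\cC\to\Der(Y,\beta_0+t\beta)$ is an equivalence for $t=1$, and for all $t$ outside a countable set.
\end{prop}
\begin{proof}
Let $W$ be a component of the support of a $(\beta_0+t\beta)$-twisted sheaf. Choose a resolution $R$ with $\Ho^2(R)$ semisimple, and let $K$ be the kernel of $\Ho^2(Y,\QQ)\to\Ho^2(R,\QQ)$. By Lemma \ref{det}, $t\beta|_R$ is rational. The image of $\Ho^2(Y)$ in $\Ho^2(R)$ is a direct summand, so $t\beta-q^{0,2}\in K_\CC$ for some $q\in\Ho^2(Y,\QQ)$.

Put $V=V(\beta)$. As $\Ho^2(Y)$ is semisimple, there is a Hodge projector onto $V$ which maps $K$ into $K\cap V$. Applying it, we may assume
\[ q\in V,\qquad t\beta-q^{0,2}\in (K\cap V)_\CC. \]
Suppose $K\cap V\neq V$. Then $t\ne1$, because $\beta$ is reduced. Moreover $\beta\notin(K\cap V)_\CC$, so $t$ is determined by the pair $(q,K\cap V)$. There are only countably many such pairs. For all other $t$ we get $V\subseteq K$, and $W$ is $\beta$-trivial by Lemma \ref{deligne}.
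\end{proof}

Twisted sheaves are related to extensions of tori by Fourier--Mukai duality. Let $A$ be a subtorus of a torus $Y$, with dual $\hat A$. The class of the extension $Y\to Y/A$ is the image of an element
\[ c\in\Ho^1(Y/A,\ho)\otimes\Ho^1(\hat A,\ho)\subseteq\Ho^{0,2}(Y/A\times\hat A). \]
Every such $c$ occurs, and the extension splits up to isogeny exactly when $c$ is rational. With the appropriate sign convention for $c$, the relative Poincar\'e bundle gives an equivalence
\begin{equation}\label{FM}
\Der(Y,\beta)\cong\Der(Y/A\times\hat A,\;\beta+c)\qquad\text{for }\beta\in\Ho^{0,2}(Y/A),
\end{equation}
see \cite{BB}. It is local over $Y/A$. Up to shift, its kernel and that of its inverse are twisted line bundles on $Y\times\hat A$. Skyscraper sheaves correspond to topologically trivial line bundles on the fibres $\{y\}\times\hat A$.

\section{Bounded sequences of sheaves on tori}

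In this section we degenerate a torus through isomorphic copies of itself. The isomorphisms are unbounded. The main result is that they nevertheless preserve boundedness of sheaves.

Fix a nonprincipal ultrafilter on $\mathbb N$. Limits and the words ``almost all'' refer to it. Let $(Y_s,\beta_s)_{s\in S}$ be a holomorphic family of twisted compact manifolds. A \emph{family of objects} over a manifold $P\to S$ is a twisted perfect complex $\cE$ on the pulled back total space. Its derived fibres are denoted by $\cE_p$.

\begin{defin}
Let $s_i$ converge in $S$. A sequence $E_i\in\Der(Y_{s_i},\beta_{s_i})$ is \emph{bounded} if there are a ball $P\to S$, points $p_i\to0$ over $s_i$, and a family $\cE$ over $P$ with $\cE_{p_i}\cong E_i$ for almost all $i$.
\end{defin}

A singular base would give the same notion, since a convergent sequence lifts to a convergent sequence in a resolution.

\begin{lemma}\label{generic}
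\begin{enumerate}
\item[(i)] Finitely many bounded sequences can be realized over the same $(P,p_i)$ in such a way that every proper analytic subset of $P$ misses almost all $p_i$.
\item[(ii)] Given families $\cE,\cF$ over $P$, and $p$ outside a certain proper analytic subset, every morphism $\cE_p\to\cF_p$ extends to $\cE\to\cF$. If it is an isomorphism, the extension is one outside a proper analytic subset.
\item[(iii)] Boundedness is preserved by cones, cohomology sheaves, direct summands, tensor products, and pull-back and push-forward along maps of families.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Resolving a fibre product gives a common base. If a proper analytic subset contains almost all $p_i$, replace $P$ by a ball in its resolution. The dimension drops, so this process stops. It does not change the central fibres.

(ii) Remove the locus where the relative $\Ext$-sheaves are not locally free. The first claim follows from base change and Cartan's Theorems A and B. For the second, project the support of the cone to $P$.

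(iii) By (i) and (ii), given morphisms $f_i$ are linear combinations of the fibres of finitely many morphisms of families. Rescaling $f_i$ does not change its cone and makes the coefficients converge. So cones are bounded. The cohomology sheaves of $\cE$ are flat outside a proper analytic subset of $P$, which gives the second claim. If $E_i$ is a summand of a bounded sequence, the cone of a projector is $E_i\oplus E_i[1]$. Further cones give $E_i\oplus E_i[2k+1]$ for every $k$. So the cohomology sheaves of $E_i$ are bounded, and hence so is $E_i$. The rest is base change.
\end{proof}

Let $X$ be a torus with lattice $\Lambda$ and complex structure $J$. Its Hodge group $G$ is the smallest $\QQ$-subgroup of $\mathrm{GL}(\Lambda_\QQ)$ whose real points contain the circle $e^{\theta J}$. In any representation of $G$, the Hodge substructures are the subrepresentations and the Hodge classes are the invariants. Let $U$ be the unipotent radical of $G$, with Lie algebra $\mathfrak u$, and put
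\[ S=\{uJu^{-1}\mid u\in U(\RR)\}. \]
This is a complex manifold with tangent space $\mathfrak u^{-1,1}$ at $J$. It carries the family of tori $X_s=(\Lambda_\RR/\Lambda,s)$.

Choose a Levi subgroup $L\subseteq G$ over $\QQ$. A compact subgroup of $G(\RR)$ is conjugate into $L(\RR)$ under $U(\RR)$, so the circle of some $s_\infty\in S$ lies in $L(\RR)$. As an $L$-module, $\Lambda_\QQ$ is the sum of its composition factors under $G$. Hence $X_0:=X_{s_\infty}$ is semisimple, with the same simple factors as $X$.

\begin{lemma}\label{dense}
Assume condition {\rm(a)} of Theorem \ref{main}. Then there are $\gamma_i\in U(\QQ)\cap\mathrm{GL}(\Lambda)$ with $\gamma_i\equiv1\bmod i!$ and $\gamma_iJ\gamma_i^{-1}\to s_\infty$.
\end{lemma}
\begin{proof}
The representation $\mathfrak u^{\rm ab}=\mathfrak u/[\mathfrak u,\mathfrak u]$ is semisimple. Its constituents occur in the spaces $\Hom(\Ho_1(A_l),\Ho_1(A_j))$ with $j\neq l$, since $\mathfrak u$ is strictly triangular with respect to a composition series of $\Lambda_\QQ$.

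Suppose that the image of $\mathfrak u^{0,0}$ in $\mathfrak u^{\rm ab}_\RR$ lies in a rational hyperplane. Then the dual of some constituent contains a nonzero rational vector without $(0,0)$-component. This gives a nonzero rational map $\Ho_1(A_j)\to\Ho_1(A_l)$ which anticommutes with the complex structures, contrary to (a).

So some real $\xi\in\mathfrak u^{0,0}$ has an image which lies in no rational hyperplane. By Green's theorem \cite{AGH}, the flow $\exp(t\xi)$ on $\Gamma\backslash U(\RR)$ is minimal for every arithmetic subgroup $\Gamma\subseteq U(\QQ)$. Since $\xi$ commutes with $J$, the $\Gamma$-orbit of $J$ is dense in $S$. Apply this to the congruence subgroups.
\end{proof}

For the induction we need twisted tori as well. A twisted torus $(Y,\beta)$ defines a Hodge structure
\[ M=\Ho^2(Y,\ZZ)\oplus\ZZ e, \]
an extension of $\ZZ(-1)$ by $\Ho^2(Y,\ZZ)$, in which $e-\beta-\bar\beta$ has type $(1,1)$. Integral Hodge classes $e-n$ correspond to $\beta$-twisted line bundles up to $\Pic^0(Y)$. For a Hodge substructure $K\subseteq\Ho^2(Y,\QQ)$, the extension $M_\QQ/K$ splits exactly when $\beta$ is rational modulo $K^{0,2}$.

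Call $(Y,\beta)$ \emph{admissible} if the Hodge structures $\Ho^1(Y,\QQ)$ and $M_\QQ$ come from representations of $G$. The pair $(X,0)$ is admissible. Admissibility is preserved by restriction to subtori and by pull-back under isogenies. It is also preserved by (\ref{FM}), because $c$ is the class of the extension $\Ho^1(Y)$.

For admissible $(Y,\beta)$, each $s\in S$ defines Hodge structures on the same lattices. This gives a holomorphic family $(Y_s,\beta_s)$. For large $i$ the element $\gamma_i$ preserves these lattices. It then identifies $Y_s$ with $Y_{s'}$, where $s'=\gamma_is\gamma_i^{-1}$, and the two twists differ by the $(0,2)$-part of the integral class $\gamma_ie-e$. Tensoring with a twisted line bundle of this class gives an equivalence
\[ \gamma_{i*}:\Der(Y_s,\beta_s)\longrightarrow\Der(Y_{s'},\beta_{s'}), \]
well defined up to $\Pic^0$. The ambiguity is harmless, since translations and $\Pic^0$ form proper families over $S$ and so preserve boundedness. On $(X,0)$ we take $\gamma_{i*}$ to be the push-forward.

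\begin{theorem}\label{bounded}
Let $\gamma_i$ be as in Lemma \ref{dense} and let $(Y,\beta)$ be admissible. A sequence $E_i\in\Der(Y,\beta)$ is bounded if and only if $\gamma_{i*}E_i$ is bounded.
\end{theorem}
\begin{proof}
We treat both directions at once. Let $(s_i,\delta_i)$ be either $(J,\gamma_i)$ or $(\gamma_iJ\gamma_i^{-1},\gamma_i^{-1})$, and put $s_i'=\delta_is_i\delta_i^{-1}$. The Hodge group of $s_i$ is $G$. So Hodge classes and subtori present at $s_i$ are present on all of $S$ and are preserved by $\delta_i$.

Call a bounded sequence $E_i$ over $s_i$ \emph{good} if $\delta_{i*}E_i$ is bounded. Cones and summands of good sequences are good. Goodness is also preserved by translations, by pull-back and push-forward along fixed homomorphisms, and by tensoring with twisted line bundles of fixed class. Indeed, these operations commute with $\delta_{i*}$ up to translations and $\Pic^0$. In particular (\ref{FM}) preserves goodness. It also suffices to check goodness after pulling back by an isogeny.

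We prove that all bounded sequences are good, for all admissible pairs, by induction on the dimension $d$ of the supports.

\emph{Step 1: reductions.} Pass to cohomology sheaves. Then pass to a cover of $P$ over which the components of the general support are defined, and filter by products of their ideals. By Lemma \ref{generic} and generic flatness, we may assume that $E_i$ is a sheaf on a reduced subvariety $W_i$ of dimension $d$, with support $W_i$.

The homology class of $W_i$ is the same for almost all $i$. This class is the integral over $W_i$ of the positive multivectors of its tangent spaces. It therefore determines their intersection and their span, that is, the stabilizer of $W_i$ and the subtorus generated by $W_i$. After translating and replacing $Y$ by that subtorus, $W_i$ generates $Y_{s_i}$ and has a fixed stabilizer $Y_W$.

\emph{Step 2: $Y$ is not semisimple.} We omit the index $s_i$. The quotient $Y/Y_W$ is an abelian variety. Hence some subtorus $A\subseteq Y_W$ has no complement in $Y$ up to isogeny, for otherwise $Y$ would be semisimple. Let $c$ be its extension class.

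Choose a resolution $R$ of $W_i/A$ with $\Ho^1(R)=\Ho^1(Y/A)\oplus C$, as in Lemma \ref{ueno}. Then $\tilde R=R\times_{Y/A}Y$ resolves $W_i$, and the K\"unneth formula gives a decomposition of Hodge structures
\[ \Ho^2(\tilde R)/\Ho^2(R)=\big(\Ho^2(Y)/\Ho^2(Y/A)\big)\oplus\big(C\otimes\Ho^1(A)\big). \]
By Lemma \ref{det}, $\beta$ is rational modulo $\Ho^{0,2}(Y/A)$. This property of the $G$-module $M_\QQ$ does not depend on $i$. So we may pull back by multiplication by a fixed integer, and tensor with twisted line bundles of fixed class, to arrange $\beta\in\Ho^{0,2}(Y/A)$. Each component $W$ of the new support is still $A$-invariant and generates $Y$.

The transform of $E_i$ under (\ref{FM}) is supported on the union of the $d$-dimensional varieties $W/A\times\hat A$. Suppose that its support contained one of them. By Lemma \ref{det} the class $\beta+c$, and hence its K\"unneth component $c$, would be rational on $R\times\hat A$, where now $R$ resolves $W/A$. By Lemma \ref{ueno}, $c$ itself would be rational, contrary to the choice of $A$. So the transform has support of dimension less than $d$, and it is good by induction.

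\emph{Step 3: $Y$ is semisimple.} Now $U$ acts trivially on $\Ho^*(Y)$, so $Y_s=Y$ and only the twist varies. After an isogeny, $Y=B\times T$, where $B$ is an abelian variety and $T$ has no algebraic simple factor.

Let $V\subseteq\Ho^2(Y,\QQ)$ be spanned by the classes $ue-e$ with $u\in U(\QQ)$. As $G/U$ is reductive, $V$ is the smallest substructure for which $M_\QQ/V$ splits as a $G$-module. After a further isogeny and a twist by a line bundle, $V+\QQ e$ is a $G$-submodule. Then $\beta_s\in V^{0,2}$ for all $s$. By minimality, no proper substructure of $V$ contains $V^{0,2}$.

By Lemmas \ref{det} and \ref{ueno}, $\beta_{s_i}$ is rational modulo the kernel of restriction to a resolution of $W_i$. So $V$ lies in this kernel. By Bishop's theorem the $W_i$ converge, as cycles and as sets, to an analytic set $W_\infty$. If $d\geq2$, the equality $\int_{W_i}\alpha\wedge\bar\alpha\wedge\omega^{d-2}=0$, for $\alpha\in V^{2,0}$ and a K\"ahler form $\omega$, passes to the limit. In all cases, then, $V^{2,0}$ vanishes on resolutions of the components of $W_\infty$, and hence so does $V$. By Lemma \ref{deligne}, $V$ vanishes on a neighbourhood $\Omega$ of $W_\infty$. Thus $\Omega$ carries $b$-twisted line bundles $\cL_b$, holomorphic in $b\in V^{0,2}$, with $\cL_0$ trivial.

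By Hironaka's flattening theorem \cite{Hir}, any bounded sequence of sheaves with supports $W_i$ comes from a flat family. Its central fibre has support $W_\infty$, so the family is supported in $\Omega\times P$ after shrinking $P$. Tensoring such a sequence with $\cL_{b_i}^{\pm1}$, for convergent $b_i$, therefore preserves boundedness. Now
\[ \delta_{i*}E_i\cong\big(E_i\otimes\cL_{\beta_{s_i}}^{-1}\big)\otimes_{\ho_Y}(L_i|_{W_i})\otimes\cL_{\beta_{s'_i}}, \]
where $L_i$ is an untwisted line bundle on $\Omega$. Its rational Chern class is zero, because $\delta_ie-e\in V$. It remains to see that the sheaves $L_i|_{W_i}$ are bounded.

Lemma \ref{ueno} gives $W_i=Z_i\times C_i$, where $Z_i\subseteq B$ and $C_i$ is a translate of a fixed subtorus of $T$. There are no nonconstant maps $Z_i\to\Pic^0(C_i)$, so $L_i|_{W_i}=L_i'\boxtimes L_i''$ with $L_i''\in\Pic^0(C_i)$. The $L_i''$ are bounded. The $L_i'$ are stable sheaves on $B$ with the Hilbert polynomial of $\ho_{Z_i}$, and the $Z_i$ have fixed degree. So almost all $L_i'$ lie in one Quot scheme \cite[Theorem 1.21]{Sim}.
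\end{proof}

\section{Some stability conditions on semisimple tori}

In this section we construct the stability conditions on the limit torus. Meinhardt's hearts are categories of perverse coherent sheaves. We use the middle perversity instead and combine it with Li's theorem.

\begin{defin}
A compact complex manifold is \emph{sparse} if none of its subvarieties contains a subvariety of codimension one.
\end{defin}

A torus without algebraic simple factors is sparse. Indeed, by Lemma \ref{ueno} its subvarieties are translates of subtori, and a one-dimensional subquotient would be algebraic.

The next proposition is an analytic version of results of Deligne, Arinkin and Bezrukavnikov \cite{AB}. We include the proof.

\begin{prop}\label{heart}
If $T$ is sparse, then $\Der^b(T)$ has a bounded t-structure whose heart $\cA$ has finite length. The heart is invariant under tensoring with line bundles, and skyscraper sheaves are simple in it.
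\end{prop}
\begin{proof}
Put $p(d)=\lfloor d/2\rfloor$ and $\bar p(d)=\lceil d/2\rceil$, and let $\DD$ be Serre--Grothendieck duality. If a sheaf $F$ has support of dimension $d$, then $\DD F$ lies in degrees $\geq-d$. Away from a set of smaller dimension it lies in degree $-d$. Define
\[ \Der_p^{\le0}=\{E\mid p(\dim\Supp H^j(E))\le-j\text{ whenever }H^j(E)\neq0\},\qquad \Der_p^{\geq0}=\DD(\Der_{\bar p}^{\le0}). \]

Let $E\in\Der_p^{\le0}$ and $F\in\Der_p^{\geq1}$. Then $E\otimes^L\DD F$ is built from Tor-sheaves. Those with support of dimension $d$ sit in degrees at most $-p(d)-\bar p(d)-1=-d-1$. So the dual $R\mathcal{H}om(E,F)$ lies in positive degrees, and $\Hom(E,F)=0$.

Truncations are constructed by induction on $d=\dim\Supp E$. We have $\tau_{\le-p(d)}E\in\Der_p^{\le0}$. For $E'=\tau_{>-p(d)}E$ there is a triangle
\[ \DD\tau_{\geq-\bar p(d)}\DD E'\longrightarrow E'\longrightarrow\DD\tau_{<-\bar p(d)}\DD E'. \]
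Its last term lies in $\Der_p^{\geq1}$, and its first term has support of dimension less than $d$. This gives a bounded t-structure.

At the general point of a $d$-dimensional component of its support, an object of $\cA$ lies in degree $-p(d)$. It follows that passing to subquotients does not enlarge supports. For $Q\in\cA$ with support of dimension at most $d$, let $\ell_d(Q)$ be the total multiplicity of $H^{-p(d)}(Q)$ along $d$-dimensional subvarieties. This function is additive, and it vanishes only if $\dim\Supp Q<d$. In particular $k(x)$ is simple.

Suppose that $Q$ is a quotient of a fixed $E\in\cA$. Then $H^{-p(d)}(E)\to H^{-p(d)}(Q)$ is onto at the general point of each $d$-dimensional component $W$ of $\Supp Q$. The support of $H^{-p(d)}(E)$ has dimension at most $d+1$. Since $T$ is sparse, $W$ is one of its components. So $\ell_d(Q)$ is bounded in terms of $E$.

Given a descending chain in $\cA$, apply this for $d=\dim T,\dots,0$ in turn, discarding finitely many terms each time. The chain stabilizes. The same argument for $\bar p$ shows, by duality, that ascending chains stabilize.
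\end{proof}

A \emph{weight} is a homomorphism $w:K(T)\to\ZZ$ which is positive on the simple objects of $\cA$ and invariant under $\Pic^0(T)$. The length is a weight.

We will twice use the following standard fact. In an abelian category, take objects with endomorphism ring $\CC$ and no morphisms between distinct ones. Their extension closure is an abelian subcategory, and they are its simple objects.

\begin{lemma}\label{numweight}
A semisimple torus $T$ without nonzero Hodge classes of degree $2$ or $4$ has a weight which factors through the Chern character.
\end{lemma}
\begin{proof}
The hypothesis passes to subtori. As in \cite[Section 2]{Mei}, the theorem of Bando and Siu \cite{BS} shows that stable reflexive sheaves on a subtorus are flat line bundles. By induction on supports, $\Der^b(T)$ is generated by the objects $L[p(\dim W)]\in\cA$, where $W$ is a translate of a subtorus and $L\in\Pic^0(W)$.

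There are no morphisms between two distinct such objects. If $W'\subsetneq W$, then $p(\dim W')<p(\dim W)$. If $W\cap W'$ has codimension $k>0$ in $W'$, then $k\geq2$. In this case $p(\dim W')-p(\dim W)<k$, while $\Ext^j(L,L')=0$ for $j<k$. The remaining cases are clear. So these objects are all the simple objects of $\cA$.

Choose an integral class $h\in\Ho^2(T)$ with positive $(1,1)$-part. It has positive top power on every subtorus. Then $w(E)=\sum_d(-1)^{p(d)}\int_Th^d\ch(E)$ is a weight.
\end{proof}

Write $m(E)$ for the mass of $E$, the sum of the numbers $|Z|$ over its Harder--Narasimhan (HN) factors. By the support property, the charges of semistable objects form a discrete closed set. So only finitely many finite sums of their absolute values lie below any bound.

\begin{lemma}\label{strict}
Let $F'\to F''\to F$ be a nonsplit triangle, where $F$ and $F'$ are stable of phases $\phi>\phi'$. Then $m(F'')<|Z(F)|+|Z(F')|$.
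\end{lemma}
\begin{proof}
We have $\phi\le\phi'+1$, and $F''=0$ in the case of equality. Otherwise the charge of every HN factor of $F''$ is a nonnegative combination of $Z(F)$ and $Z(F')$. The triangle inequality gives the claim unless the first factor has phase $\phi$ and charge $Z(F)$. That factor would map nontrivially, hence isomorphically, to $F$ and split the triangle.
\end{proof}

\begin{prop}\label{product}
Let $B$ be a projective manifold with a stability condition $(Z,\cP)$ supported on its numerical Grothendieck group $N(B)$. Let $T$ be sparse, with weight $w$. Then $B\times T$ has a stability condition whose stable objects of phase $\phi$ are the $F\boxtimes Q$, where $F\in\cP(\phi)$ is stable and $Q\in\cA$ is simple. It satisfies the support property for a map $v$ with $v(F\boxtimes Q)=w(Q)[F]\in N(B)$.
\end{prop}
\begin{proof}
Let $\cP'(\phi)$ be the extension closure of these objects. Let $\cT$ be the triangulated subcategory generated by all $\cP'(\phi)$. The K\"unneth formula gives $\Hom(\cP'(\phi),\cP'(\phi'))=0$ for $\phi>\phi'$.

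For $E\in\cT$, choose a filtration with factors $F_k\boxtimes Q_k$ as above for which $\sum w(Q_k)|Z(F_k)|$ is minimal. Consider two adjacent factors in the wrong order: a subobject $F'\boxtimes Q'$ and a quotient $F\boxtimes Q$ of larger phase. Their extension class lies in
\[ \Ext^1(F\boxtimes Q,F'\boxtimes Q')=\Ext^1(F,F')\otimes\Hom(Q,Q'). \]
If it were nonzero, the extension would be $F''\boxtimes Q$ with $F''$ as in Lemma \ref{strict}, contradicting minimality. So the two factors can be exchanged. Finitely many exchanges give an HN filtration.

Thus $\cT$ has a bounded t-structure, and is therefore closed under summands \cite{LC}. The diagonal of $B$ is a summand of a finite complex of external products. Hence every object of $\Der^b(B\times T)$ is a summand of an object of $\cT$, and $\cT$ is the whole category.

The formula $\chi(u\otimes v(E))=w(R\,\mathrm{pr}_{T*}(u\otimes E))$, for $u\in K(B)$, defines $v$. The central charge is $Z\circ v$, and the support property is inherited from $B$. The stable objects are as stated by the standard fact above.
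\end{proof}

\begin{theorem}\label{semisimple}
Theorem \ref{main} holds for semisimple tori.
\end{theorem}
\begin{proof}
Choose an isogeny $\pi:X\to B\times T$, where $B$ is an abelian variety. By \cite{Li,Cheng} (see also \cite[Theorem 1.1]{ZLi}), $B$ has a geometric stability condition supported on $N(B)$. It is invariant under $\Pic^0(B)$ by \cite[Theorem 3.5.1]{Pol}. Proposition \ref{product} gives a geometric stability condition on $B\times T$ which is invariant under $\Pic^0$.

Declare $E\in\Der^b(X)$ semistable of phase $\phi$ if $\pi_*E$ is. The required vanishing of morphisms holds because $\pi_*$ is faithful. The functor $\pi_*\pi^*$ is a sum of twists by elements of $\Pic^0$, so $\pi^*$ preserves semistability. Hence $\pi^*\pi_*E$ has an HN filtration. HN filtrations are functorial, so its summand $E$ has one too.

If $w$ is as in Lemma \ref{numweight}, then $v\circ\pi_*$ is numerical. If $T=0$, we can take $v=\ch$, since numerical and homological equivalence agree on abelian varieties \cite{Lieb}.
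\end{proof}

\section{Stability conditions from limits}

We first prove a general result which transfers a stability condition from the limit of a sequence of equivalent categories. Then we apply it to the sequences of Sections 2 and 3.

Let $\Der_s$, $s\in S$, be either the family $\Der^b(X_s)$ of Section 3 or the family $\Der(Y,\beta_0+s\beta)$, $s\in\CC$, of Section 2. Let $s_i\to s_\infty$.

By a theorem of Block \cite[Section 4]{Block}, $\Der_s$ is the homotopy category of \emph{cohesive modules}. These are bounded graded smooth vector bundles with a $\bar\partial$-superconnection $D$ of total degree one. Here $D^2$ is the twisting class, represented by a suitably normalized harmonic form. In both families the Dolbeault algebras near $s_\infty$ can be identified with one graded algebra, so that $\bar\partial_s$ and the twisting form depend holomorphically on $s$.

\begin{defin}
A sequence $E_i\in\Der_{s_i}$ \emph{tends to} $E_\infty\in\Der_{s_\infty}$ if these objects are represented on a single graded bundle by superconnections $D_i\to D_\infty$ in the $C^\infty$-topology.
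\end{defin}

Limits are not unique. Choose superconnections $D^{(s)}$ over $\bar\partial_s$, holomorphic in $s$ and with no condition on their squares, such that $D^{(s_\infty)}=D_\infty$. Write $D_i=D^{(s_i)}+a_i$, so that $a_i\to0$. The operator $d=[D_\infty,-]$ defines an elliptic complex. By the implicit function theorem, gauge transformations tending to the identity achieve
\begin{equation}\label{gauge} d^*a_i=0. \end{equation}

\begin{lemma}\label{limits}
\begin{enumerate}
\item[(i)] The cohesive module representing a given limit can be prescribed.
\item[(ii)] A sequence tending to $E_\infty$ is bounded, by a family with central fibre $E_\infty$. In the family $\Der^b(X_s)$, every bounded sequence has a limit.
\item[(iii)] $\dim\Hom(E_i,F_i)\le\dim\Hom(E_\infty,F_\infty)$ for almost all $i$.
\item[(iv)] If $A_i\to E_i\to B_i$ are triangles and $A_i,B_i$ tend to $A_\infty,B_\infty$, then $E_i$ tends to $A_\infty\oplus B_\infty$.
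\item[(v)] All limits of a sequence have the same class in $K(\Der_{s_\infty})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Homotopy equivalent cohesive modules become isomorphic after adding contractible ones. A contractible module has the form
$\left(\begin{smallmatrix}\nabla&1\\ \kappa-\nabla^2&-\nabla\end{smallmatrix}\right)$,
where $\nabla$ is an arbitrary superconnection and $\kappa$ is the twisting form. So it deforms with $s$ and can be added to the sequence. Conversely, the entry $1$ stays invertible under small perturbations. So a contractible summand of the limit can be removed by Gaussian elimination, which is continuous.

(ii) Kuranishi's method (see \cite{Wei}) applies with the parameter $s$. Small solutions of (\ref{gauge}) and of the curvature equation depend holomorphically on $s$ and on their harmonic part, and they form an analytic germ. This gives the family. For the converse, represent the family by a cohesive module near the central fibre \cite{CHL} and restrict it to the fibres.

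(iii) This is semicontinuity.

(iv) Multiply the extension classes by sufficiently small nonzero scalars.

(v) By (ii) and Lemma \ref{generic}, two limits are the central fibres of families related by a morphism which is generically an isomorphism. Restrict to a small general disc through $0$. The cone is then an iterated extension of objects $j_*F$, where $j$ is the inclusion of the central fibre. Each $Lj^*j_*F$ has class zero.
\end{proof}

Now let $\sigma=(Z,\cP)$ be a stability condition on $\Der_{s_\infty}$.

\begin{prop}\label{langton}
Let $E_i\ne0$ be a sequence which has a limit. Then it has a limit $E_\infty$ of least mass with the following property. If $A_\infty\to E_\infty\to B_\infty$ is the triangle of the first HN factor, there are triangles $A_i\to E_i\to B_i$ such that $A_i$ tends to $A_\infty$ and $B_i$ tends to $B_\infty$.
\end{prop}
\begin{proof}
By Lemma \ref{limits}(iii) there is a nonzero morphism between any two limits. So their top phases are bounded below. Among the limits of least mass, choose one whose top phase $\phi$ is minimal, and then one with $|Z(A_\infty)|$ minimal.

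Represent $E_\infty$ by an upper triangular superconnection with diagonal $D=D_A\oplus D_B$. Conjugate the $D_i$ by $\mathrm{diag}(\lambda_i,1)$, where $\lambda_i\to0$ sufficiently slowly. Then $D_i\to D$. Choose $D^{(s)}$ and the metric block diagonal, and impose (\ref{gauge}).

Let $b_i$ be the block of $a_i$ which maps $A$ to $B$. Since the twisting form is scalar, this block of the curvature equation is linear in $b_i$. We obtain
\[ db_i+R_ib_i=0,\qquad d^*b_i=0, \]
where the $R_i$ are first order operators whose coefficients tend to zero. If $b_i=0$ for almost all $i$, the $D_i$ are triangular and we are done.

Otherwise elliptic estimates show that $b_i/\|b_i\|_{L^2}$ converges to a harmonic element $b$ of norm one. Conjugate $D_i$ so that $b_i$ is divided by its norm. The opposite block is then multiplied by this norm, and the limit becomes $D+b$. So $E_i$ also tends to an object $E'$ in a nonsplit triangle
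\[ B_\infty\longrightarrow E'\longrightarrow A_\infty. \]
Mass is subadditive in triangles \cite[Proposition 3.3]{Ik}, so $E'$ has least mass as well. Its first HN factor $A'$ has phase at most $\phi$, hence exactly $\phi$. The map $A'\to A_\infty$ is injective in $\cP(\phi)$, because $\Hom(\cP(\phi),B_\infty)=0$. It is not an isomorphism, because the triangle does not split. Thus $|Z(A')|<|Z(A_\infty)|$, a contradiction.
\end{proof}

Call a triangle $A\to E\to B$ \emph{rigid} if $\Hom(A,B)=\Hom(A,B[-1])=0$. Suppose that two rigid triangles with the same middle term satisfy
\begin{equation}\label{cross}\Hom(A,B')=\Hom(A',B)=0.\end{equation}
Then they are isomorphic. Indeed, the two maps to $E$ factor through each other, and rigidity shows that the factorizations are mutually inverse.

\begin{theorem}\label{transfer}
Let $\cC$ be a triangulated category with equivalences $\Theta_i:\cC\to\Der_{s_i}$. Assume the following for every $E\in\cC$.
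\begin{enumerate}
\item[(1)] The sequence $\Theta_iE$ has a limit.
\item[(2)] If $A_i\to\Theta_iE\to B_i$ are rigid triangles and $A_i,B_i$ are bounded, there is a triangle $A\to E\to B$ with $\Theta_iA\cong A_i$ and $\Theta_iB\cong B_i$ for almost all $i$.
\end{enumerate}
Let $\cP'(\phi)$ consist of those $E$ for which $\Theta_iE$ has a limit in $\cP(\phi)$. Put $Z'(E)=Z(E_\infty)$ and $v'(E)=v(E_\infty)$ for any limit $E_\infty$. Then $(Z',\cP')$ is a stability condition on $\cC$, with the support property for $v'$. An object with a stable limit is stable.
\end{theorem}
\begin{proof}
By Lemma \ref{limits}(iv) and (v), $Z'$ and $v'$ are well defined and additive. By part (iii) of that lemma, nonzero objects have nonzero limits, and $\Hom(\cP'(\phi),\cP'(\phi'))=0$ for $\phi>\phi'$. Compatibility with the central charge and the support property are inherited from $\sigma$.

We construct HN filtrations by induction on the least mass of a limit. The triangles of Proposition \ref{langton} are rigid for almost all $i$, by semicontinuity. So (2) gives a triangle $A\to E\to B$ with $A\in\cP'(\phi)$, where $B$ has a limit $B_\infty\in\cP(<\phi)$ of smaller mass. By induction $B$ has an HN filtration. If $B\neq0$, a semistable limit of its first factor maps nontrivially to $B_\infty$. So that factor has phase less than $\phi$, and we obtain an HN filtration of $E$.

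Finally, let $E\in\cP'(\phi)$ have a stable limit $E_\infty$, and let $A\neq0$ be a subobject of $E$ in $\cP'(\phi)$. A semistable limit of $A$ maps nontrivially to $E_\infty$, hence onto it. So $|Z'(A)|\geq|Z'(E)|$ and $A=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(a)}]
Take $\gamma_i$ from Lemma \ref{dense}, $s_i=\gamma_iJ\gamma_i^{-1}$, $\cC=\Der^b(X)$ and $\Theta_i=\gamma_{i*}$. Constant sequences are bounded. So (1) follows from Theorem \ref{bounded} and Lemma \ref{limits}(ii).

For (2), transport the triangles back to $X$. By the other direction of Theorem \ref{bounded}, their outer terms are fibres $\cA_{p_i},\cB_{p_i}$ of families on $X$, with $(P,p_i)$ as in Lemma \ref{generic}(i). Fix one index $j$ for which this holds. The set
\[ \{p\in P\mid\Hom(\cA_p,\cB_{p_j})\ne0\text{ or }\Hom(\cA_{p_j},\cB_p)\neq0\} \]
is analytic and does not contain $p_j$. Hence it misses almost all $p_i$. By (\ref{cross}), almost all the triangles are isomorphic to the $j$-th one.

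Apply Theorem \ref{transfer} to the stability condition on $X_0$ from Theorem \ref{semisimple}. Skyscraper sheaves tend to skyscraper sheaves, so the result is geometric. The $\gamma_i$ fix all Hodge classes, so $\ch(E_\infty)=\ch(E)$ on the common underlying real torus. This gives the numerical assertions.
\end{proof}

\begin{prop}\label{gerbe}
In the situation of Proposition \ref{equiv}, every stability condition on $\Der(Y,\beta_0)$ induces one on $\cC\cong\Der(Y,\beta_0+\beta)$ with the same $Z$ and $v$. Stable objects which lie in $\cC$ remain stable of the same phase.
\end{prop}
\begin{proof}
Choose $s_i\to0$ such that $\Theta_i:=\Theta_{s_i}$ is an equivalence. We check the hypotheses of Theorem \ref{transfer}, and show that $\Theta_iE$ tends to $E$ itself.

(1) Let $D$ represent $E$, and let $W=\Supp E$. On the neighbourhood $\Omega$ of Proposition \ref{untwist}, $\cL_t$ is given by $\bar\partial+t\eta$, where $\bar\partial\eta=\beta$. Outside $W$ the module is contractible, so it has an endomorphism $h$ there with $[D,h]=1$ and $h^2=0$. Let $\chi$ be a cut-off function supported in $\Omega$ and equal to $1$ near $W$. Put
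\[ D_t=D+t\chi\eta+t\big(\beta-\bar\partial(\chi\eta)\big)h. \]
Then $D_t^2=\beta_0+t\beta$. This module is acyclic outside $W$ and equals $D+t\eta$ near $W$. So it represents $\Theta_tE$, and it tends to $D$.

(2) Realize $A_i$ by a family $\cA$ over $(P,p_i)$ as in Lemma \ref{generic}(i), with structure map $t:P\to\CC$. Let $\cE$ be the family $p\mapsto\Theta_{t(p)}E$. By Lemma \ref{generic}(ii), for a suitable $j$ the map $A_j\to\Theta_jE$ extends to $\cA\to\cE$. Let $\cB$ be its cone.

Let $A\to E\to B$ be the preimage of the $j$-th triangle under $\Theta_j$. Take $\Omega$ and $\cL_t$ for the $\beta$-trivial set $\Supp A\cup\Supp E$. For $p$ near $p_j$, the objects $\cA_p$ and $\cB_p$ are supported in $\Omega$. Tensoring with $\cL_{t(p)}^{-1}$ gives a family of triangles
\[ A'_p\longrightarrow E\longrightarrow B'_p \]
in $\Der(Y,\beta_0)$, equal to $A\to E\to B$ at $p_j$. By semicontinuity, for $p$ near $p_j$ these triangles are rigid and satisfy (\ref{cross}) with the one at $p_j$. Hence $\cA_p\cong\Theta_{t(p)}A$ on a nonempty open set. By Lemma \ref{generic}(ii) this holds outside a proper analytic subset. So $A_i\cong\Theta_iA$ for almost all $i$.

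By rigidity, both the given map $A_i\to\Theta_iE$ and the image of $A\to E$ freely generate $\Hom(A_i,\Theta_iE)$ over $\End(A_i)$. They therefore differ by an automorphism, and $B_i\cong\Theta_iB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
Write the given class as the sum of a rational class $\beta_0$ and a reduced class, and apply Propositions \ref{equiv} and \ref{gerbe}. By GAGA, $\Der(Y,\beta_0)$ is the twisted derived category of an algebraic Brauer class. It has a geometric stability condition by \cite{ZLi}. Skyscraper sheaves lie in $\cC$, so they remain stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(b)}]
The torus $Y=X/A\times\hat A$ is semisimple, and $\Der^b(X)\cong\Der(Y,c)$ by (\ref{FM}). Write $c=\beta_0+\beta$ with $\beta_0$ rational and $\beta$ reduced. Projection to the K\"unneth component containing $c$ does not increase $\dim V(\beta)$. So we may assume that both classes lie in that component.

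Let $X_t$ be the extension of $X/A$ by $A$ with class $\beta_0+t\beta$. Then $X_1=X$, and $X_0$ is semisimple with the same simple factors. Since $\Der(Y,\beta_0)\cong\Der^b(X_0)$, Theorem \ref{semisimple} and Proposition \ref{gerbe} give a stability condition on $X$.

The functors $\Theta_t$ preserve topologically trivial line bundles on the fibres $\{y\}\times\hat A$. So the embedding $\Der^b(X)\subseteq\Der^b(X_0)$ takes skyscraper sheaves to skyscraper sheaves, and the stability condition is geometric. An object and its image are fibres of one perfect complex on the family $(X_t)$. They therefore have the same Chern character, which gives the numerical assertions.
\end{proof}

\end{document}
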